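# The one-phase p(x)-Bernoulli problem: Hölder exponents, and critical dimension eight for p near 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $p$ close to $1$, we show that minimizers of the Alt–Caffarelli functional for the $p$-Laplacian have regular free boundaries in dimensions $n\le7$, and that there is a singular minimizing cone in $\mathbb R^8$. The critical dimension is therefore exactly $8$, whereas singularities occur in $\mathbb R^7$ when $p=2$. We also extend the regularity theorem of Fernández Bonder, Martínez and Wolanski from Lipschitz to Hölder exponents $p(x)$, and lower the dimension of its exceptional set.

## 1. Introduction

Let $D\subset\mathbb R^n$ be open, $n\ge2$, and let $u\ge0$ be a local minimizer of
$$\mathcal J(v)=\int_D\frac{|\nabla v|^{p(x)}}{p(x)}+\lambda(x)\chi_{\{v>0\}}\,dx .$$
A point of $\Gamma(u)=D\cap\partial\{u>0\}$ is *regular* if $\Gamma(u)$ is a $C^{1,\gamma}$ hypersurface near it for some $\gamma>0$. The other points form the relatively closed set $\operatorname{Sing}u$. For constant $p$ and $\lambda$ we use the normalization
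$$J_p(v;U)=\int_U|\nabla v|^p+(p-1)\chi_{\{v>0\}}\,dx .$$
A *global minimizer* is a nonnegative local minimizer of $J_p$ in $\mathbb R^n$ with nonempty free boundary. The *half-space solutions* are $((x-x_0)\cdot e)^+$ with $|e|=1$.

### Previous results

* Fernández Bonder, Martínez and Wolanski [FMW, Theorem 1.3] proved $\mathcal H^{n-1}(\operatorname{Sing}u)=0$ when $p$ is Lipschitz, $\lambda$ is Hölder and $u$ is locally Lipschitz. Lederman and Wolanski [LW] showed that the assumption on $u$ is then automatic. Ferrari and Lederman [FL] treated flat viscosity solutions with $p\in C^1$.
* For constant $p$, the same conclusion is due to Alt and Caffarelli [AC] for $p=2$, and to Danielli and Petrosyan [DP] in general. The best bound for general constant $p$ is the recent theorem of De Rosa, Neumayer and Yu [DNY]: $\operatorname{Sing}u=\emptyset$ if $n=2$, and $\mathcal H^{n-2-\eta}(\operatorname{Sing}u)=0$ for some $\eta=\eta(n,p)>0$ if $n\ge3$.
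* For $p=2$ there are no singularities when $n\le4$ [We, CJK, JS]. The recent preprint [OAI] extends this to $n\le6$. De Silva and Jerison [DJ] found a singular minimizer in $\mathbb R^7$. Petrosyan [Pe] showed that regularity below the critical dimension for $p=2$ persists for $p$ near $2$.

To my knowledge, full regularity for $p$ away from $2$ was not known in any dimension $n\ge3$. One obstacle is that blow-ups are not known to be homogeneous.

### New results

**Theorem 1.**

(a) There is $p_0>1$ such that, if $n\le7$ and $1<p\le p_0$, every global minimizer of $J_p$ is a half-space solution.

(b) If $n\ge8$ and $d>n-8$, there is $p_0(n,d)>1$ such that $\mathcal H^d(\operatorname{Sing}u)=0$ for every global minimizer with $1<p\le p_0(n,d)$.

(c) For every $p>1$ sufficiently close to $1$, there is a one-homogeneous global minimizer in $\mathbb R^8$ with singular set $\{0\}$. Its trivial extension to $\mathbb R^n$ has a singular set of dimension $n-8$.

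**Theorem 2.** Let $p:D\to(1,\infty)$ and $\lambda:D\to(0,\infty)$ be locally Hölder continuous, and let $u\ge0$ be a locally Lipschitz local minimizer of $\mathcal J$.

(a) Let $x_0\in D$ and $d\ge0$. If all global minimizers of $J_{p(x_0)}$ have $\mathcal H^d$-null singular sets, then $\operatorname{Sing}u$ is $\mathcal H^d$-null near $x_0$.

(b) If $n\le7$, there is no singular point in $\{p(x)\le p_0\}$. If $n\ge8$ and $d>n-8$, then $\mathcal H^d(\operatorname{Sing}u\cap\{p(x)\le p_0(n,d)\})=0$.

(c) With no restriction on the range of $p$, $\mathcal H^{n-1}(\operatorname{Sing}u)=0$. Moreover, by [DNY], $\operatorname{Sing}u=\emptyset$ if $n=2$, and $\operatorname{Sing}u$ locally has Hausdorff dimension less than $n-2$ if $n\ge3$.

The last sentence is the only place where [DNY] is used, and [OAI] is not used. The thresholds $p_0$ come from compactness and are not explicit. For fixed $p$, I do not prove the endpoint bound $\dim\operatorname{Sing}u\le n-8$.

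### Method

We first show that $\{u>0\}$ almost minimizes perimeter as $p\downarrow1$. Passing to minimal surfaces in a limiting parameter is the strategy of [CV] and [DS2] for other problems. The main difficulty here is that the ellipticity ratio of the equation is $p-1$, so the known flatness theorems degenerate. Sections 4 and 5 prove a rigidity theorem that is uniform in $p$, using no monotonicity formula for $J_p$. The cone is treated by a subcalibration, in the spirit of [DPP] and [ABD]. Section 8 adapts the methods of De Silva [DS] and De Silva–Savin [DS1].

## 2. Preliminaries

For fixed $p$, we use the following facts about minimizers of $J_p$ from [DP].

**(F1)** Minimizers are locally Lipschitz, and $p$-harmonic where positive. Global minimizers are globally Lipschitz. If $\sup_{B_r}u\le c(n,p)r$, then $u=0$ in $B_{r/2}$.

**(F2)** $\Delta_pu=\mathcal H^{n-1}\llcorner\Gamma$, and this Radon measure has support $\Gamma$. Also $\mathcal H^{n-1}(\operatorname{Sing}u)=0$. Near a regular point, $\{u>0\}$ is a smooth one-sided domain, $u$ is smooth up to $\Gamma$, and $|\nabla u|=1$ on $\Gamma$.

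**(F3)** Locally uniform limits of minimizers are minimizers, and the free boundaries converge locally in Hausdorff distance. A point with a half-space blow-up is regular.

We also use the following standard results.

**(F4)** If $u$ is $p$-harmonic with $1<p\le2$, then $u\in C^1\cap W^{2,2}_{\rm loc}$, $u$ is smooth where $\nabla u\neq0$, and $|\nabla u|^{p-2}\nabla u\in W^{1,2}_{\rm loc}$ [To, CM].

**(F5)** Perimeter minimizers satisfy two-sided density estimates and De Giorgi's improvement of flatness. Their singular sets have dimension at most $n-8$. If $n\le7$, nontrivial entire minimizers are half-spaces [Gi].

**(F6)** If $\Omega$ is open and $|B_r(x)\setminus\Omega|\ge cr^n$ for all $x\in\partial\Omega$ and $r>0$, then
$$\int_\Omega\varphi^2\operatorname{dist}(\cdot,\partial\Omega)^{-2}\le C(n,c)\int_\Omega|\nabla\varphi|^2$$
for $\varphi\in W^{1,2}_0(\Omega)$ [Le].

**(F7)** The John–Nirenberg inequality holds in doubling metric measure spaces, with constants depending only on the doubling constant [BB].

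In Sections 2–6, $u$ is a global minimizer and $q=p-1\in(0,1]$. Unless stated otherwise, **$c$ and $C$ depend only on $n$**. Put
$$\Omega=\{u>0\},\qquad\rho=|\nabla u|,\qquad Z=\rho^{p-2}\nabla u,\qquad P=\mathcal H^{n-1}\llcorner\Gamma .$$
Let $\nu$ be the inner normal on $\Gamma$, and write $u_e=\partial_eu$. The class of global minimizers is invariant under rigid motions and under $u\mapsto u(r\,\cdot)/r$.

**Lemma 2.1.** We have $\rho\le1$. If $\Omega$ is a half-space, then $u$ is a half-space solution.

*Proof.* Let $\ell=\sup\rho$, and choose $x_k\in\Omega$ with $\rho(x_k)\to\ell$. Rescale about $x_k$ by $\operatorname{dist}(x_k,\Gamma)$. A subsequence converges to a global minimizer $v$, with convergence in $C^1_{\rm loc}(B_1)$. Then $|\nabla v|\le\ell$ and $\nabla v(0)=\ell e$ for a unit vector $e$.

By the strong maximum principle for $v_e$, the set $\{v>0,\ v_e=\ell\}$ is open and closed in $\{v>0\}$. So $v$ is affine on a component of $\{v>0\}$, and that component is a half-space. Its boundary contains regular points, so $\ell=1$.

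If $\Omega=\{x_n>0\}$, then $u_n$ attains its maximum $1$ on $\Gamma$, where the equation gives $u_{nn}=0$. Hopf's lemma and the same connectedness argument give $u_n\equiv1$ in $\Omega$. ∎

For compactly supported Lipschitz $\zeta$, (F2) and the divergence theorem give
$$\int\zeta\,dP=-\int_\Omega Z\cdot\nabla\zeta,\qquad\int\zeta\nu\,dP=-\int_\Omega\nabla\zeta .\tag{2.1}$$
Domain variations give, for every unit vector $e$,
$$\int_\Omega(\rho^p+q)\,\partial_e\zeta-p\,u_e\,Z\cdot\nabla\zeta=0 .\tag{2.2}$$
Since $|Z|\le1$, (2.1) implies $P(B_r(x))\le\mathcal H^{n-1}(\Omega\cap\partial B_r(x))$ for a.e. $r$. Together with the isoperimetric inequality, this yields
$$P(B_r(x))\le Cr^{n-1}\quad(x\in\mathbb R^n),\qquad|\Omega\cap B_r(x)|\ge cr^n\quad(x\in\Gamma).\tag{2.3}$$

## 3. The positivity set almost minimizes perimeter

**Lemma 3.1.** For balls with any fixed centre, $V(s,R)=|\{0<u<s\}\cap B_R|$ satisfies
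$$V(s,R)\le Cs\,(R+s/q)^{n-1}.$$

*Proof.* Suppose first that $s\le R$. Testing (2.1) with $(2s-u)^+$ times a cutoff gives
$$\int_{\{0<u<2s\}\cap B_{2R}}\rho^p\le CsR^{n-1}.$$
Let $\zeta$ be a cutoff between $B_R$ and $B_{2R}$. Put $h(t)=(s-|t-s|)^+$ and $v=u-\zeta h(u)$. Then $0\le v\le u$, and $v=0$ on $\{u\le s\}\cap B_R$. Moreover
$$\nabla v=a\nabla u-h(u)\nabla\zeta,\qquad a=1-\zeta h'(u)\in[0,2].$$
Since $a^p\le a+2q$, minimality gives
$$qV(s,R)\le\int(a-1)\rho^p+CqsR^{n-1}+C\frac sRV(2s,2R).$$
Applying (2.1) to $\zeta h(u)$ shows that $\int(a-1)\rho^p=\int h(u)Z\cdot\nabla\zeta$. Therefore
$$V(s,R)\le CsR^{n-1}+C_1\frac s{qR}V(2s,2R),$$
where we may take $C_1\ge1$. If $R\ge2^{n+1}C_1s/q$, iterate this inequality and use $V(2^js,2^jR)\le C(2^jR)^n$. This gives $V(s,R)\le CsR^{n-1}$. In general, replace $R$ by $R+2^{n+1}C_1s/q$. ∎

**Lemma 3.2.** In $\Omega$ we have $u\ge cq\operatorname{dist}(\cdot,\Gamma)$.

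*Proof.* We use De Giorgi's lemma: if $v\ge0$ is $p$-harmonic in $B_1$ and $|\{v<2\}\cap B_1|\le c$, then $v\ge1$ in $B_{1/2}$.

To see that $c$ is independent of $p$, put $k_j=1+2^{-j}$ and $a_j=|\{v<k_j\}\cap B_{k_j/2}|$. The function $w=(k_j-v)^+$ satisfies $\|\eta\nabla w\|_p\le p\|w\nabla\eta\|_p$ for every cutoff $\eta$. Hölder's inequality and the $W^{1,1}$ Sobolev inequality give $a_{j+1}\le(C4^ja_j)^{n/(n-1)}$. So $a_j\to0$ if $a_0\le c$.

Now let $s=u(x)>0$ and $t=\operatorname{dist}(x,\Gamma)$. Applying the lemma to $u/(2s)$ in $B_t(x)$ gives
$$ct^n\le V(4s,t)\le Cs(t+s/q)^{n-1}.$$
Hence $t\le Cs/q$. ∎

From now on, $q$ is smaller than a dimensional constant, and
$$\mu=q^{1/(n+1)} .$$

**Lemma 3.3.** If $F\triangle\Omega\Subset B_r(x)$, then
$$\operatorname{Per}(\Omega;B_r(x))\le\operatorname{Per}(F;B_r(x))+C\mu r^{n-1}.$$

*Proof.* Take $B_r(x)=B_1$ and $s=\mu^n=q/\mu$. Let $U=\min(u/s,1)$. Lemma 3.1 gives $\|U-\chi_\Omega\|_{L^1(B_4)}\le C\mu$.

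Let $f$ be the mollification of $\chi_F$ at scale $s$, and let $\varphi$ be a cutoff between $B_2$ and $B_3$. Put
$$W=\varphi f+(1-\varphi)U,\qquad v=sW+(u-s)^+ .$$
Then $v=u$ outside $B_3$ and $|\nabla v|\le C$. Since $|t^p-t|\le Cq$ for $0\le t\le C$, minimality gives $\int_{B_3}|\nabla u|\le\int_{B_3}|\nabla v|+Cq$. Cancelling $|\nabla(u-s)^+|$ and dividing by $s$, we obtain
$$\int\varphi|\nabla U|\le\int\varphi|\nabla f|+\int|\nabla\varphi|\,|f-U|+C\mu .$$
On the support of $\nabla\varphi$, $f$ is the mollification of $\chi_\Omega$. So the second integral on the right is at most $C(s+\mu)$. Also
$$\int\varphi|\nabla f|\le\operatorname{Per}(F;B_1)+\int_{\mathbb R^n\setminus B_1}\varphi\,dP+Cs .$$
Finally, (2.1) with $\zeta=\varphi(1-U)$ gives $\int\varphi\,dP\le\int\varphi|\nabla U|+C\mu$. Combining these inequalities proves the lemma. ∎

**Lemma 3.4.** For $x\in\Gamma$, we have $|B_r(x)\setminus\Omega|\ge cr^n$ and $P(B_r(x))\ge cr^{n-1}$.

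If $q_k\to0$ and $0\in\Gamma_k$, then a subsequence of $\Omega_k$ converges in $L^1_{\rm loc}$ to an entire perimeter minimizer $E$, and $\Gamma_k\to\partial E$ locally in Hausdorff distance.

*Proof.* By (2.3), Lemma 3.3 and the usual cut-and-paste argument, every sequence $\Omega_k$ with $q_k\to0$ subconverges in $L^1_{\rm loc}$ to a possibly trivial perimeter minimizer.

Choose $c_1<|B_1|/2$ so that a perimeter minimizer with $|B_1\setminus E|\le c_1$ has $|B_{1/2}\setminus E|=0$. By compactness, for small $q$ and every ball,
$$|B_r(x)\setminus\Omega|\le c_1r^n\quad\Longrightarrow\quad|B_{r/2}(x)\setminus\Omega|\le c_1(r/4)^n .$$
If the left side holds, we can iterate this implication about every point of $B_{r/4}(x)$. Lebesgue's density theorem then gives $|B_{r/4}(x)\setminus\Omega|=0$, so $x\notin\operatorname{spt}P=\Gamma$. This proves the volume bound.

The perimeter bound follows from (2.3) and the relative isoperimetric inequality. The two-sided density bounds turn $L^1$ convergence into Hausdorff convergence. ∎

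## 4. A measure estimate for directional derivatives

Fix a unit vector $e$. For $0<\sigma<1$ put $G_\sigma=\{x\in\Omega:u_e<1-\sigma\}$ and
$$b(\sigma,S,R)=|G_\sigma\cap\{u<S\}\cap B_R|,\qquad\Pi(\sigma,R)=P(\{\nu\cdot e<1-\sigma\}\cap B_R).$$
What matters in the next estimate is that its constant is polynomial in $1/q$.

**Lemma 4.1.** If $0<\sigma<1/3$ and $0<S\le R$, then
$$b(3\sigma,\sigma S/2,R)\le C\sigma^{-2}q^{-4}S\,\big(\Pi(\sigma,2R)+R^{-1}b(\sigma,2S,3R)\big).$$

*Proof.* Write $b=b(\sigma,2S,3R)$ and $\Pi=\Pi(\sigma,2R)$. By (F4), $\partial_eZ\in L^2_{\rm loc}(\Omega)$ is divergence free. Where $\rho>0$,
$$\partial_eZ=A\nabla u_e,\qquad A=\rho^{q-1}\big(I+(q-1)\rho^{-2}\nabla u\otimes\nabla u\big),$$
and
$$q\rho^{q-1}I\le A\le\rho^{q-1}I,\qquad A\nabla u=qZ .$$
Almost everywhere on $\{\rho=0\}$, both $\partial_eZ$ and $\nabla u_e$ vanish.

*Step 1: a Caccioppoli inequality on $G_\sigma$.* We use a test function of the type in [Di]. Let
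$$h_j(t)=\int_t^{1-\sigma}\min(j,q|\tau|^{q-1})\,d\tau\quad\text{for }t<1-\sigma,$$
and $h_j(t)=0$ otherwise. Then $0\le h_j\le2$ on $[-1,1]$.

Test $\operatorname{div}\partial_eZ=0$ with $\varphi^2h_j(u_e)$, where $\varphi$ is Lipschitz with compact support in $\Omega$. Use $|\partial_eZ|^2\le\rho^{q-1}\partial_eZ\cdot\nabla u_e$ and $|u_e|^{q-1}\ge\rho^{q-1}$. Monotone convergence gives
$$q\int_{G_\sigma}\varphi^2|\partial_eZ|^2\le4\int_{G_\sigma}|\varphi|\,|\partial_eZ|\,|\nabla\varphi| .$$
Hence $\int_{G_\sigma}\varphi^2|\partial_eZ|^2\le16q^{-2}\int_{G_\sigma}|\nabla\varphi|^2$. Take for $\varphi$ the product of $(u-t)^+$, a cutoff in $u/S$, and a cutoff in $x/R$. Letting $t\downarrow0$,
$$\int_{G_\sigma\cap\{u<S\}\cap B_{2R}}u^2|\partial_eZ|^2\le Cq^{-2}b .\tag{4.1}$$

*Step 2: comparison of $u_e$ with an affine function of $u$.* Set
$$w=(1-\sigma-2u/S-u_e)^+,\qquad F=-2qZ/S-\partial_eZ .$$
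Then $0\le w\le2$, $\{w>0\}\subset G_\sigma\cap\{u<S\}$, and $\operatorname{div}F=0$ in $\Omega$. Since $F=A\nabla w$ on $\{w>0,\ \rho>0\}$, we have almost everywhere
$$F\cdot\nabla w\ge q|\nabla w|^2,\qquad wF\cdot\nabla u=\tfrac q2Z\cdot\nabla(w^2).$$

Let $\eta$ be a cutoff between $B_R$ and $B_{2R}$. Let $\theta_t$ be $0$ on $[0,t]$, $1$ on $[2t,\infty)$, and linear in between. Define $H_t$ by $H_t(0)=0$ and $H_t'(s)=\theta_t(s)(1-s/S)$.

Test $\operatorname{div}F=0$ with $wH_t(u)\eta^2$, and integrate the term containing $Z\cdot\nabla(w^2)$ by parts:
$$\int H_t\eta^2F\cdot\nabla w-\frac q2\int H_t''\rho^pw^2\eta^2=q\int H_t'w^2\eta\,Z\cdot\nabla\eta-2\int H_tw\eta\,F\cdot\nabla\eta .$$
By (4.1) and Cauchy–Schwarz, the right side is at most $Cq^{-1}R^{-1}b$. On the left, $-H_t''\ge\theta_t/S-\theta_t'$.

Applying (2.1) to $\zeta(1-\theta_t(u))$ shows that $\theta_t'(u)\rho^p\,dx\rightharpoonup P$ as $t\downarrow0$. The bounded function $w$ extends continuously to $\overline\Omega\setminus\operatorname{Sing}u$, with boundary value $(1-\sigma-\nu\cdot e)^+$. Since $P(\operatorname{Sing}u)=0$,
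$$\lim_{t\downarrow0}\int\theta_t'(u)\rho^pw^2\eta^2\le4\Pi .$$
Also $H_t(s)\to s-s^2/(2S)\ge s^2/(2S)$ on $[0,S]$, and $\rho^p\ge\rho^2$. Thus
$$\int_\Omega(u^2|\nabla w|^2+\rho^2w^2)\eta^2\le CS\,(\Pi+q^{-2}R^{-1}b).$$

*Step 3: Hardy's inequality.* The last estimate shows that $uw\eta\in W^{1,2}_0(\Omega)$, as the limit of $(u-t)^+w\eta$. By (F6) and Lemmas 3.2 and 3.4,
$$\int_\Omega w^2\eta^2\le Cq^{-2}\int_\Omega|\nabla(uw\eta)|^2\le Cq^{-4}S\,(\Pi+R^{-1}b).$$
Finally, $w\ge\sigma$ on $G_{3\sigma}\cap\{u<\sigma S/2\}$. ∎

## 5. Rigidity, uniformly as p tends to 1

For $x\in\Gamma$, let $\delta(x,r)$ be the least $t\ge0$ such that, for some unit vector $e$,

* $\Omega$ contains $B_r(x)\cap\{(z-x)\cdot e>tr\}$, and
* $\Omega$ is disjoint from $B_r(x)\cap\{(z-x)\cdot e<-tr\}$.

Denote an optimal direction by $e(x,r)$. Define the scale-invariant numbers
$$\delta=\sup_{x\in\Gamma,\,r>0}\delta(x,r),\qquad\beta^2=\sup_{x\in\Gamma,\,r>0}\ \min_{|e|=1}\ r^{1-n}\int_{B_r(x)}(1-\nu\cdot e)\,dP .$$

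**Proposition 5.1.** There are $\delta_0,q_0>0$, depending only on $n$, such that every global minimizer with $q\le q_0$ and $\delta\le\delta_0$ is a half-space solution.

*Proof.* Otherwise there is a sequence of counterexamples with $q\to0$ and $\delta\to0$. We suppress the index. By Lemma 2.1, $\delta>0$ and $\beta>0$. We will prove that $\beta\to0$ and $\beta^2=O(\beta^{9/4})$, which is a contradiction.

A *normalized position* is a rescaled, translated and rotated copy of $u$ with $0\in\Gamma$ and $e(0,1)=e_n$. Write $x=(x',x_n)$ and $Q=B'_{1/2}\times(-\frac12,\frac12)$. Fix $\kappa\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$, regarded as a function of $x_n$. The letter $\xi$ denotes a function of $x'$ in $C_c^\infty(B'_{1/2})$. The symbols $O$ and $o$ refer to the sequence. They may depend on $\xi$, but are uniform over normalized positions.

**Step 1: a first excess bound.** Let $\kappa_\delta(x_n)$ be the piecewise linear cutoff between $[-2\delta,2\delta]$ and $[-3\delta,3\delta]$. In $\Omega\cap Q$ we have $\kappa_\delta'\le0$ and $1-Z_n\ge0$. So (2.1) gives
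$$\int_Q\xi^2(1-\nu_n)\,dP=\int_\Omega(e_n-Z)\cdot\nabla(\xi^2\kappa_\delta)\le O(\delta).\tag{5.1}$$
Every ball centred on $\Gamma$ becomes $B_{1/4}$ in some normalized position. Hence $\beta^2=O(\delta)$, and $\beta\to0$.

**Step 2: harmonic approximation.** *Suppose that a positive sequence $h$ satisfies*
$$\int_Q\nu'\cdot\nabla\xi\,dP=O(h)+o(\delta)\quad\text{for every }\xi .\tag{5.2}$$
*Then $\delta=O(h)$.*

If not, pass to a subsequence with $h=o(\delta)$. For a small dimensional constant $\tau$, choose normalized positions with $\delta(0,\tau)\ge\delta/2$.

The optimal directions of nested balls with comparable radii differ by at most $C\delta$. Thus $|e(z,r)-e_n|\le C\delta(1+|\log r|)$ for $z\in\Gamma\cap Q$, and so
$$|z_n-\tilde z_n|\le C\delta|z-\tilde z|^{1/2}\qquad(z,\tilde z\in\Gamma\cap Q).$$
Every vertical segment crossing $Q$ meets $\Gamma$. Along a subsequence, $\Omega\cap Q$ therefore lies between the epigraphs of $\delta(f\pm o(1))$, where $f$ is continuous, $|f|\le1$ and $f(0)=0$. By (2.1),
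$$\int_Q\nu'\cdot\nabla\xi\,dP=-\int_\Omega\kappa\,\Delta\xi=\delta\int f\Delta\xi\,dx'+o(\delta).$$
So $f$ is harmonic, and $|f(x')-\nabla f(0)\cdot x'|\le C|x'|^2$. This gives $\delta(0,\tau)\le(C\tau+o(1))\delta$, which is false for small $\tau$.

**Step 3: $\beta$ is polynomially small in $q$.** Apply Lemma 3.3 to $F=(\mathrm{id}\pm\sqrt\mu X)(\Omega)$, for a fixed $X\in C_c^\infty(Q;\mathbb R^n)$. It gives $\int\operatorname{div}_\Gamma X\,dP=O(\sqrt\mu)$.

For $X=x_n\xi^2\kappa e_n$ the integrand is $\xi^2|\nu'|^2-2x_n\xi\nu_n\,\nu'\cdot\nabla\xi$. For $X=\xi\kappa e_n$ it is $-\nu_n\,\nu'\cdot\nabla\xi$. Hence
$$\int_Q\xi^2|\nu'|^2dP=O(\delta^2+\sqrt\mu),\qquad\int_Q\nu_n\,\nu'\cdot\nabla\xi\,dP=O(\sqrt\mu).$$
By (5.1) and Cauchy–Schwarz,
$$\int_Q(1-\nu_n)|\nu'|\,|\nabla\xi|\,dP=O\big(\delta^{1/2}(\delta+\mu^{1/4})\big).$$
Thus (5.2) holds with $h=\mu^{1/4}$. It follows that $\beta^2=O(\mu^{1/4})$, and eventually
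$$q^{-1}\le\beta^{-9(n+1)}.\tag{5.3}$$

**Step 4: the gradient is almost constant outside a very small set.** Put $\varepsilon=\beta^{3/2}$. In a normalized position, choose a unit vector $e$ with $\int_{B_1}(1-\nu\cdot e)\,dP\le\beta^2$. We claim that, for each fixed $M$, eventually
$$|G_\varepsilon\cap B_1|\le\beta^M .\tag{5.4}$$

For $0\le j\le n+1$ define $\sigma_j=3^{-j}\varepsilon$ and $R_j=3^jR$. Let $S_0=1$ and $S_{j+1}=4S_j/\sigma_{j+1}$. By (5.3), there is $M_1=M_1(n)$ such that, with $C\ge1$ the constant of Lemma 4.1,
$$C\sigma_j^{-2}q^{-4}S_j\le K:=\beta^{-M_1}\qquad(0\le j\le n+1).$$
Choose $R=K^{n+1}\beta^{-M-1}$. Write $b_j=b(\sigma_j,S_j,R_j)$ and $\Pi=\Pi(\sigma_{n+1},R_{n+1})$. Lemma 4.1 with parameters $(\sigma_{j+1},S_{j+1}/2,R_j)$ gives
$$b_j\le K(\Pi+b_{j+1}/R).$$
Since $b_{n+1}\le CR^n$ and $K\le R$,
$$b_0\le(n+1)K\Pi+CK^{n+1}/R=(n+1)K\Pi+C\beta^{M+1}.$$

It remains to bound $\Pi$. By (2.3) and Lemma 3.4, $(\Gamma,P)$ is doubling with a dimensional constant, and $\|\nu\|_{\rm BMO}\le C\beta$. The mean of $\nu$ over $B_{R_{n+1}}$ is therefore within $C\beta\log R=o(\sqrt\varepsilon)$ of $e$. Since $|\nu-e|^2=2(1-\nu\cdot e)$, (F7) gives
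$$\Pi\le CR^{n-1}\exp(-c\sqrt\varepsilon/\beta)=CR^{n-1}\exp(-c\beta^{-1/4}).$$
This decays faster than every power of $\beta$. As $u<1$ in $B_1$, (5.4) follows.

**Step 5: $\delta=O(\varepsilon)$.** By (5.1) and $P(B_{1/4})\ge c$, we have $|e-e_n|^2=O(\delta)$. On $(\Omega\cap B_1)\setminus G_\varepsilon$ we have $1-\varepsilon\le u_e\le\rho\le1$, and therefore
$$|Z-\nabla u|\le\varepsilon,\qquad|\nabla u-e|^2\le2\varepsilon .$$
With $\zeta=\xi\kappa$, (2.1) and (5.4) give
$$\begin{aligned}\int_Q\nu'\cdot\nabla\xi\,dP&=-\int_\Omega\Delta\zeta=-\int u_e\Delta\zeta+O(\varepsilon)=-\int\nabla u\cdot\nabla\partial_e\zeta+O(\varepsilon)\\&=-\int Z\cdot\nabla\partial_e\zeta+O(\varepsilon)=\int_Qe'\cdot\nabla\xi\,dP+O(\varepsilon).\end{aligned}$$
By (2.1) again, $\int_Q\nu_n\,e'\cdot\nabla\xi\,dP=\int e'\cdot\nabla\xi\,dx'=0$. By (5.1), the last integral in the display is thus $O(|e'|\delta)=o(\delta)$. Step 2 gives $\delta=O(\varepsilon)$. In particular,
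$$|\nabla u-e_n|=O(\sqrt\varepsilon)\quad\text{on }(\Omega\cap B_1)\setminus G_\varepsilon .\tag{5.5}$$

**Step 6: $\beta^2=O(\varepsilon^{3/2})$.** Let
$$s=q\varepsilon^2,\qquad g=(1-u/s)^+,\qquad\Sigma=\{0<u<s\}\cap Q .$$
Lemma 3.1 gives $|\Sigma|\le Cs$. Lemma 3.2 and Step 5 give $|x_n|=O(\varepsilon)$ on $\Sigma$. By (5.3) and (5.4), we may assume $|G_\varepsilon\cap B_1|\le s^2\varepsilon^2$.

For $\psi\in C_c^1(Q)$, (2.2) with $\zeta=g\psi$ and direction $e_n$ reads
$$\int_\Sigma g\,\big[(\rho^p+q)\psi_n-p\,u_nZ\cdot\nabla\psi\big]=\frac qs\int_\Sigma(1-\rho^p)u_n\psi .\tag{5.6}$$
First take $\psi=\xi^2\kappa$. By (5.5), the left side is $O(s\sqrt\varepsilon)$. Since $u_n>0$ on $\Sigma\setminus G_\varepsilon$,
$$\frac qs\int_\Sigma(1-\rho^p)|u_n|\xi^2=O(s\sqrt\varepsilon).$$
Next take $\psi=x_n\xi^2\kappa$. The last bound, (5.5) and $|x_n|=O(\varepsilon)$ give
$$\int_\Sigma g\,\xi^2(\rho^p+q-p\,u_nZ_n)=O(s\varepsilon^{3/2}).$$
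The expression in parentheses equals $q(1-\rho^p)+p(\rho^p-u_nZ_n)$. It is nonnegative, and it is at least $\rho^p-u_n$ where $u_n\ge0$. Hence (2.1) yields
$$\int_Q\xi^2(1-\nu_n)\,dP=\int_\Omega(e_n-Z)\cdot\nabla(g^2\xi^2\kappa)=\frac2s\int_\Sigma g\,\xi^2(\rho^p-u_n)+O(s)\le O(\varepsilon^{3/2}).$$
This holds in every normalized position. So $\beta^2=O(\varepsilon^{3/2})=O(\beta^{9/4})$, as required. ∎

## 6. Proof of Theorem 1(a) and (b)

Let $n\le7$. By Lemma 3.4, (F5) and scaling, every global minimizer with sufficiently small $q$ has $\delta\le\delta_0$. Proposition 5.1 proves (a).

**Lemma 6.1.** In every dimension there are $\delta_1,q_1>0$ such that, if $q\le q_1$ and $\delta(x,r)\le\delta_1$ for some $r$, then $x$ is regular.

*Proof.* De Giorgi's theorem provides $\tau\in(0,\frac14)$ and $\delta_*>0$ such that a perimeter minimizer $E$ with $\delta_E(0,1)\le t\le\delta_*$ has $\delta_E(0,2\tau)\le t/4$. Fix $t=\min(\delta_*,\tau\delta_0)$. By Lemma 3.4, for small $q$,
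$$\delta(y,s)\le t\quad\Longrightarrow\quad\delta(y,\tau s)\le t .$$
If $\delta(x,r)\le t/4$, then $\delta(y,r/2)\le t$ for all $y\in\Gamma\cap B_{r/2}(x)$. Iterating, $\delta(y,s)\le t/\tau\le\delta_0$ for these $y$ and all $s\le r/2$. By (F3) and Lemma 3.2, every blow-up at $x$ has $\delta\le\delta_0$. It is a half-space solution by Proposition 5.1, so $x$ is regular. ∎

We finish with the standard Federer–Almgren covering argument, which is used again in Section 8. For $d>0$, call a closed ball $\overline B_r(x)$ centred on a closed set $S$ *good* if $S\cap\overline B_r(x)$ can be covered by finitely many balls centred on it, with radii $r_i\le r/2$ and $\sum r_i^d\le r^d/2$.

**(C1)** If all sufficiently small balls centred on $S$ near a point are good, then $S$ is $\mathcal H^d$-null near that point. This follows by iterating the cover.

**(C2)** Suppose $0\in S_k$, and all limit points of $S_k\cap\overline B_1$ lie in a closed $\mathcal H^d$-null set $T$. Then $\overline B_1$ is good for $S_k$ when $k$ is large. Indeed, cover $T\cap\overline B_1$ by finitely many open balls with $r_i\le1/4$ and $\sum(2r_i)^d\le1/2$. These eventually cover $S_k\cap\overline B_1$. Recentre those that meet it and double their radii.

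Let $n\ge8$ and $d>n-8$. If (b) failed, (C1) and scaling would give $q_k\to0$ and $0\in\operatorname{Sing}u_k$, with $\overline B_1$ not good for $\operatorname{Sing}u_k$. Let $E$ be the limit from Lemma 3.4. By Lemma 6.1, limits of singular points of $u_k$ are singular points of $\partial E$. These form an $\mathcal H^d$-null set by (F5), contradicting (C2). ∎

## 7. A minimizing cone in dimension eight

On $\mathbb R^8=\mathbb R^4\times\mathbb R^4$, write the norms of the two components as $r\cos\phi$ and $r\sin\phi$. Throughout this section, $q$ is sufficiently small.

### Construction

We look for $\theta(\phi)$ and $\rho(\phi)$, with $\theta(0)=0$, solving
$$\theta'=1+E,\qquad(\log\rho)'=E\tan\theta,\qquad E=\frac{6\cos\theta\sin\omega}{m\sin2\phi},\tag{7.1}$$
where
$$\omega=2\phi-\theta,\qquad m=\cos^2\theta+q\sin^2\theta .$$
For such a solution, $u=r\rho\cos\theta$ has gradient $\rho(\cos\theta\,e_r-\sin\theta\,e_\phi)$, and
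$$r\rho^{-q}\Delta_pu=7\cos\theta-6\sin\theta\cot2\phi-q(\log\rho)'\sin\theta-\theta'\cos\theta=0 .$$

The equation $\omega'=1-E$ has the form $\phi\omega'=\phi-3\omega+\cdots$, with analytic higher-order terms. By the Briot–Bouquet theorem, it has a unique analytic solution $\omega=\phi/4+\cdots$ near $0$. This solution is odd by uniqueness, so $u$ is smooth across $\{\phi=0\}$ away from the origin.

We continue the solution while $\theta<\pi/2$. Since $\omega'=1$ whenever $\omega=0$ and $\phi>0$, $\omega$ stays positive.

*The region $\cos\theta\ge q^{1/3}$.* Here $m\le(1+q^{1/3})\cos^2\theta$, and
$$\cos\theta\sin2\phi=\tfrac12\big(\sin(2\theta+\omega)+\sin\omega\big)\le\tfrac12(1+\sin\omega).$$
If $\sin\omega=0.1$, then $E\ge\frac{12}{11}(1+q^{1/3})^{-1}>1$, so $\omega'<0$. Hence $\sin\omega<0.1$.

If $\sin\omega=0.4\cos\theta$, then $E\ge2.4/(1+q^{1/3})\ge2.39$, and
$$(\sin\omega-0.4\cos\theta)'\le-0.99(E-1)+0.4(E+1)<0 .$$
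Hence also $\sin\omega<0.4\cos\theta$.

*The region $0\le\cos\theta\le q^{1/3}$.* Since $\omega'\le1\le\theta'$, the previous bound gives $\omega\le Cq^{1/3}$ here.

As $\theta'\ge1$ and $m\ge q$, the solution reaches $\theta=\pi/2$ at some $\phi_0=\pi/4+O(q^{1/3})$. The estimates in the two regions give
$$0\le\sin\omega\le0.1,\qquad q\,m^{-1}\tan\omega\le Cq^{1/3}\qquad\text{on }[0,\phi_0].\tag{7.2}$$
Normalize $\rho(\phi_0)=1$ and set $u=0$ for $\phi\ge\phi_0$. The free boundary is a cone over a product of two spheres, singular exactly at the origin. It remains to prove minimality.

### A subcalibration

Use the coordinates $X=r^2\cos2\phi$ and $Y=r^2\sin2\phi$. Express invariant vector fields in the orthonormal frame $(\nabla X/|\nabla X|,\nabla Y/|\nabla Y|)$. Then $\nabla u=\rho(\cos\omega,\sin\omega)$. The volume element is a multiple of $Y^3r^{-2}\,dX\,dY$, so
$$\frac{\operatorname{div}(V_1,V_2)}{2r}=\partial_XV_1+\partial_YV_2+\frac{3V_2}Y-\frac{XV_1+YV_2}{2(X^2+Y^2)} .\tag{7.3}$$

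Along a level set $\{u=s\}$, $s>0$, we have
$$\frac{d\log Y}{d\phi}=\frac{2\cos\omega}{\cos\theta\sin2\phi}>0 .$$
The level set is thus a graph $X=X_0(Y,s)$ over $Y\ge0$, with $\partial_YX_0=-\tan\omega$, and $\{u>s\}=\{X>X_0\}$.

Regard the values of $\omega$ and $\rho$ on this graph as functions $\omega(Y,s)$ and $\varrho(Y,s)$. They depend only on $Y/s^2$, and $\varrho(Y,0^+)=1$ for $Y>0$. From (7.1) and $s=r\varrho\cos\theta$,
$$Y\partial_Y\log\varrho=\frac{3\sin\theta\cos\theta\tan\omega}m,\qquad\sqrt Y\,|\partial_s\varrho|\le\frac{6\tan\omega}m .\tag{7.4}$$

For $Y>0$ and $s>0$, define
$$z=\frac{X-X_0(Y,s)}Y,\qquad\psi(z)=\max(-0.21,\min(0.7z,\,0.21)),\qquad\alpha=\arcsin(\sin\omega+\psi(z)),$$
and
$$N(x,s)=\varrho^q(\cos\alpha,\sin\alpha),\qquad\mathcal D(x,s)=\operatorname{div}_xN+q\varrho^q\partial_s\varrho .$$

**Lemma 7.1.** Almost everywhere, $\mathcal D(x,s)$ has the sign of $u(x)-s$.

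*Proof.* We have $N(x,u(x))=|\nabla u|^{p-2}\nabla u$. Taking the divergence, and using $\partial_sN\cdot\nabla u=\varrho\,\partial_s|N|$ at $s=u(x)$, gives $\mathcal D=0$ where $z=0$.

Put $t=X/Y$ and $G(t,\alpha)=(t\cos\alpha+\sin\alpha)/(1+t^2)$. Compute $Y\mathcal D/(2r\varrho^q)$ from (7.3), and subtract its value $0$ at $z=0$, with $Y$ and $s$ fixed:
$$\frac{Y\mathcal D}{2r\varrho^q}=3\psi-z\psi'-\psi'(\tan\alpha-\tan\omega)-\tfrac12\big[G(t,\alpha)-G(t-z,\omega)\big]+\mathcal R,\tag{7.5}$$
where
$$\mathcal R=q\psi\,Y\partial_Y\log\varrho+\tfrac q2\sqrt Y\,\partial_s\varrho\,\big[(1+t^2)^{-1/4}-(1+(t-z)^2)^{-1/4}\big].$$
By (7.2) and (7.4), $|\mathcal R|\le Cq^{1/3}\min(|z|,1)$.

Since $G=\frac12(\sin(2\arctan t+\alpha)+\sin\alpha)$,
$$|G(t,\alpha)-G(t-z,\omega)|\le|\alpha-\omega|+\min(|z|,1).$$
The difference quotients of $y/\sqrt{1-y^2}$ and $\arcsin y$ between $\sin\omega$ and $\sin\omega+\psi$ are bounded by those over $[0.1,0.31]$. Thus
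$$|\tan\alpha-\tan\omega|\le1.08|\psi|,\qquad|\alpha-\omega|\le1.03|\psi| .$$
Omit $\mathcal R$ and multiply the right side of (7.5) by $\operatorname{sign}z$. For $|z|<0.3$ the result is at least
$$(1.4-1.08\cdot0.49-0.515\cdot0.7-0.5)|z|\ge0.01|z| .$$
For $|z|>0.3$ it is at least $(3-0.515)\cdot0.21-0.5>0.02$. These margins absorb $\mathcal R$ for small $q$. Finally, $z$ has the sign of $u(x)-s$. ∎

### Proof of Theorem 1(c)

Let $v$ agree with $u$ outside a compact subset of a ball $B$. By truncation, assume that $v$ is bounded and nonnegative in $B$. Young's inequality gives
$$|\nabla v|^p+q\chi_{\{v>0\}}\ \ge\ \Lambda[v]:=\big(pN(x,v)\cdot\nabla v+q(1-\varrho(Y,v)^p)\big)\chi_{\{v>0\}},$$
with equality for $v=u$.

Set $W(x)=\int_{u(x)}^{v(x)}N(x,s)\,ds$. On compact subsets of $\{Y>0\}$, the field $N$ is Lipschitz in $x$, uniformly in $s$. The chain rule, $\varrho(Y,0^+)=1$ and Lemma 7.1 give, on $\{Y>0\}$,
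$$\Lambda[v]-\Lambda[u]=p\operatorname{div}W-p\int_{u(x)}^{v(x)}\mathcal D(x,s)\,ds\ \ge\ p\operatorname{div}W .$$
The field $W$ is bounded with compact support, and $\{Y=0\}$ has codimension four. Integrate against cutoffs that vanish near $\{Y=0\}$, tend to $1$ almost everywhere, and have gradients tending to $0$ in $L^1(B)$. This gives $J_p(v;B)\ge J_p(u;B)$.

The trivial extension to $\mathbb R^n$ is minimizing by Fubini's theorem. ∎

## 8. Hölder exponents

Let $u$, $p$, $\lambda$ be as in Theorem 2, and work near a fixed $x_0\in D$. Constants may now depend on the local bounds and Hölder norms of $p$ and $\lambda$, and on the local Lipschitz constant of $u$. Put
$$\lambda^*(x)=\Big(\frac{p(x)\lambda(x)}{p(x)-1}\Big)^{1/p(x)},\qquad u_{x,r}(z)=\frac{u(x+rz)}{\lambda^*(x)\,r}.$$

**Lemma 8.1.** There is $a>0$ such that the following hold for $x$ near $x_0$ and small $r$.

(i) $J_{p(x)}(u_{x,r};B_1)\le J_{p(x)}(v;B_1)+Cr^a$ for every Sobolev function $v$ with the same trace on $\partial B_1$. Here $p(x)$ is a constant exponent.

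(ii) If $x_k\to x_0$ and $r_k\to0$, every locally uniform limit of $u_{x_k,r_k}$ minimizes $J_{p(x_0)}$ in every ball.

(iii) If $x\in\overline{\{u>0\}}$, then $\sup_{B_r(x)}u\ge cr$.

*Proof.* (i) Write $f=u_{x,r}$ and $J=J_{p(x)}$. If $w$ is Lipschitz and equals $f$ outside $B_2$, freezing the coefficients gives
$$J(f;B_2)\le J(w;B_2)+Cr^{a_0}(1+\operatorname{Lip}w)^{p_++1}.$$
Here $a_0$ is a Hölder exponent of $p$ and $\lambda$, and $p_+$ is a local upper bound for $p$.

We may assume $v\ge0$ and $J(v;B_1)\le J(f;B_1)\le C$. Extend $v$ by $f$, and let $v_\tau$ be its mollification at scale $\tau$. With $\varphi$ a cutoff between $B_{1+\tau}$ and $B_{1+\tau+\sqrt\tau}$, put
$$w=\varphi\,(v_\tau-\sqrt\tau)^++(1-\varphi)f .$$
Then $\operatorname{Lip}w\le C\tau^{-n}$, and $|\nabla w|\le C$ outside $B_{1+\tau}$. Also
$$|\{w>0=v\}\cap B_1|\le\tau^{-1/2}\|v_\tau-v\|_{L^1(B_1)}\le C\sqrt\tau .$$
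Jensen's inequality gives $J(w;B_2)\le J(v;B_2)+C\sqrt\tau$. Choosing $\tau$ to be a small power of $r$ proves (i).

(ii) Write $f_k\to f$ for the sequence. By the same mollification, it suffices to consider Lipschitz competitors $v$ with $v-f$ compactly supported in a ball. Apply (i), rescaled to that ball, to $v+(1-\varphi)(f_k-f)$, where the cutoff $\varphi$ equals $1$ except in a thin outer annulus. Let $k\to\infty$, use lower semicontinuity, and then shrink the annulus.

(iii) By (ii), (F1) and compactness, for a small $c$ and all small balls near $x_0$,
$$\sup_{B_r(x)}u\le cr\quad\Longrightarrow\quad\sup_{B_{r/2}(x)}u\le cr/4 .$$
If the left side holds, iteration about each point of $B_{r/4}(x)$ gives $u=0$ there. ∎

Call $f\ge0$ an *$\omega$-minimizer* in $B_1$ if it has the uniform Lipschitz and nondegeneracy bounds of the functions $u_{x,r}$, and satisfies (i) with error $\omega$ for a constant exponent $p$ in a fixed compact subset of $(1,\infty)$. Rescaling to a ball of radius $t$ replaces $\omega$ by $\omega t^{-n}$. Call $f$ *$\varepsilon$-flat in direction $e$* if
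$$(z\cdot e-\varepsilon)^+\le f\le(z\cdot e+\varepsilon)^+\quad\text{in }B_1 .$$

**Lemma 8.2.** There are $M$, $\tau\in(0,\frac12)$ and $\varepsilon_0>0$ with the following property. Let $\varepsilon\le\varepsilon_0$, and let $f$ be an $\varepsilon^M$-minimizer that is $\varepsilon$-flat in direction $e_n$, with $0\in\Gamma(f)$. Then $f(\tau\,\cdot)/\tau$ is $\varepsilon/2$-flat in a direction $e$ with $|e-e_n|\le C\varepsilon$.

*Proof.* In Steps 1 and 2, $f$ is any $\varepsilon^{M-1}$-minimizer, $M$ is large and $\varepsilon$ is small.

*Step 1: comparison.* Let $B\subset B_1$ be a ball and $U\Subset B$ open. Let $\varphi$ be $2$-Lipschitz in $B$, and $C^2$ in $\overline U$ with nonvanishing gradient.

(A) Suppose $\varphi\le f$ in $B\setminus U$, $\Delta_p\varphi\ge\varepsilon^2$ in $U$, and $|\nabla\varphi|\ge1$ on $U\cap\{f=0<\varphi\}$. Then $\varphi\le f+\varepsilon^2$ in $B$.

(B) Suppose $f\le\varphi^+$ in $B\setminus U$, $\Delta_p\varphi\le-\varepsilon^2$ in $U$, and $|\nabla\varphi|\le1$ on $U\cap\{\varphi\le0<f\}$. Then $f\le(\varphi+C\varepsilon^2)^+$ at points of $B$ at distance at least $C\varepsilon^2$ from $\partial B$.

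For (A), compare with $\max(f,\varphi)$. Use convexity where $f>0$, and the gradient condition where $f=0$. This gives
$$\varepsilon^{M-1}\ge-p\int|\nabla\varphi|^{p-2}\nabla\varphi\cdot\nabla(\varphi-f)^+\ge\varepsilon^2\int(\varphi-f)^+ .$$
The Lipschitz bound converts this into the pointwise estimate.

For (B), compare with $\min(f,\varphi^+)$, using $|\nabla f|^p+p-1\ge p|\nabla f|$ where $\varphi\le0$. In the same way, $f\le\varphi^++\varepsilon^2$. If $f(z)>0$, nondegeneracy gives a point within $C\varepsilon^2$ of $z$ where $f>\varepsilon^2$, and hence $\varphi>0$. So $\varphi(z)\ge-C\varepsilon^2$, which proves (B).

*Step 2: a Harnack inequality.* Suppose that, for some $b\in\mathbb R$,
$$(z_n+b)^+\le f\le(z_n+b+\varepsilon)^+\quad\text{in }B_1 .$$
We show that in $B_{1/20}$ the interval $[b,b+\varepsilon]$ can be replaced by a subinterval of length $(1-c)\varepsilon$.

Consider a ball $B\subset B_1\cap\{z_n+b>0\}$ of radius $1/10$, and let $g$ be the $p$-harmonic replacement of $f$ there. Uniform convexity gives $\|\nabla(f-g)\|_p^{\max(2,p)}\le C\varepsilon^{M-1}$. By Poincaré's inequality and the interior Lipschitz bounds, $|f-g|\le\varepsilon^2$ in $\frac34B$.

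Also $b\le g-z_n\le b+\varepsilon$. By interior $C^{1,\gamma}$ estimates, $\nabla g$ is close to $e_n$ in $\frac34B$, so $g-z_n$ solves a uniformly elliptic linear equation there. Harnack's inequality shows that one of
$$f-z_n\ge b+c_0\varepsilon,\qquad f-z_n\le b+(1-c_0)\varepsilon\tag{8.1}$$
holds throughout $\frac12B$.

This settles the case $b\ge1/10$, and the case $b\le-1/10$ is trivial. If $|b|<1/10$, take $B=B_{1/10}(\bar z)$ with $\bar z=e_n/5$. On $U=\{\frac1{20}<|z-\bar z|<\frac34\}$ let
$$w=c\big(|z-\bar z|^{-\ell}-(3/4)^{-\ell}\big),$$
normalized to equal $1$ on the inner sphere and extended by constants. For large $\ell$, we have $\Delta w+(p-2)w_{nn}\ge c$ in $U$. Also $w_n\ge c$ on $U\cap\{z_n\le3/20\}$.

According to the alternative in (8.1), apply (A) to $z_n+b+c_0\varepsilon w$, or (B) to $z_n+b+\varepsilon-c_0\varepsilon w$, in the ball $B_1$. The gradient conditions are only needed where $|z_n+b|\le\varepsilon$, and they hold there. Since $w\ge c$ in $B_{1/20}$, the claim follows.

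*Step 3: linearization.* Take a sequence of counterexamples $f_k$ with $\varepsilon_k\to0$ and exponents converging to $p$. For large $k$, Step 2 can be iterated any fixed number of times about each point of $B_{1/2}$.

By Arzelà–Ascoli, there is a Hölder function $h$ on $B_{1/2}\cap\{z_n\ge0\}$, extended evenly, with $h(0)=0$ and $|h|\le1$, such that along a subsequence
$$\big(z_n+\varepsilon_k(h-o(1))\big)^+\le f_k\le\big(z_n+\varepsilon_k(h+o(1))\big)^+\quad\text{in }B_{1/2}.\tag{8.2}$$
We claim that $h$ is a viscosity solution of
$$Lh:=\Delta h+(p-2)h_{nn}=0\ \text{ in }\{z_n>0\},\qquad h_n=0\ \text{ on }\{z_n=0\}.$$
Suppose a quadratic polynomial $T$ with $LT>0$ touches $h$ strictly from below at $z^0$, relative to $\{z_n\ge0\}$. If $z^0_n=0$, suppose also that $T_n(z^0)>0$. For small $t$ and then small $\sigma>0$, (8.2) shows that $\varphi=z_n+\varepsilon_k(T+\sigma)$ satisfies the hypotheses of (A) for large $k$, with $B=B_{2t}(z^0)$ and $U=B_t(z^0)$.

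Evaluating the conclusion at $z^0+2\varepsilon_ke_n$ gives $T(z^0)+\sigma\le h(z^0)$, a contradiction. Touching from above is excluded in the same way by (B). This proves the claim.

By reflection, $h$ is smooth, so $|h(z)-\nabla'h(0)\cdot z'|\le C|z|^2$. Fix $\tau$ with $C\tau\le1/4$. Then (8.2) gives the conclusion of the lemma for large $k$, with $e$ parallel to $(\varepsilon_k\nabla'h(0),1)$. This is a contradiction. ∎

**Corollary 8.3.** If $x\in\Gamma(u)$ is near $x_0$, $r$ is small, and $u_{x,r}$ is $\varepsilon_0/10$-flat, then $x$ is regular.

*Proof.* For every $y\in\Gamma(u)\cap B_{r/2}(x)$, the function $u_{y,r/2}$ is $\varepsilon_0$-flat. Put $\vartheta=\max(\frac12,\tau^{a/M})<1$. By Lemmas 8.1 and 8.2, $u_{y,\tau^jr/2}$ is $\varepsilon_0\vartheta^j$-flat for all $j$, and successive directions differ by at most $C\varepsilon_0\vartheta^j$. This geometric decay at all nearby free boundary points makes $\Gamma(u)$ a $C^{1,\gamma}$ graph near $x$, with $\tau^\gamma=\vartheta$. ∎

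### Proof of Theorem 2

Let $x_k\in\operatorname{Sing}u$, $x_k\to x_0$ and $r_k\to0$. By Lemma 8.1, a subsequence of $u_{x_k,r_k}$ converges to a global minimizer $v$ of $J_{p(x_0)}$.

Suppose $y_k=x_k+r_kz_k\in\operatorname{Sing}u$ and $z_k\to z$. Nondegeneracy gives $z\in\Gamma(v)$. If $z$ were regular for $v$, uniform convergence and nondegeneracy would make $u_{y_k,tr_k}$ $\varepsilon_0/10$-flat for some small $t$ and all large $k$. This contradicts Corollary 8.3. Thus all limit points of the rescaled singular sets lie in $\operatorname{Sing}v$.

If $d=0$, then $\operatorname{Sing}v=\emptyset$, so no such sequence $x_k$ exists. If $d>0$, (C2) shows that all small balls centred on $\operatorname{Sing}u$ near $x_0$ are good, and (C1) applies. This proves (a).

Part (b) follows from (a) and Theorem 1. Part (c) follows from (a), first with (F2) and then with the theorem of [DNY] stated in Section 1. ∎
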